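\documentclass[prl,onecolumn]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}
\title{Monotone Crossover and Sharp Bounds for Tempered Diffusion and Relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare tempered subdiffusion with pure subdiffusion and normal diffusion at every
finite time. For all $0<\alpha<1$ and every nonincreasing tempering of the
$\alpha$-stable subordinator, the operational time divided by its mean lies, in the convex
order, between the constant $1$ and the normalized Mittag-Leffler variable. For exponential
tempering it passes strictly monotonically from the latter to the former. Both statements
follow from a stronger ordering of quantile ratios. They give an $H$-theorem for the
propagator and a strict decrease of the non-Gaussian parameter. We also obtain sharp
two-sided Mittag-Leffler bounds on the relaxation function for every memory kernel $k(t)$
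with $t^\alpha k(t)$ nonincreasing. For these kernels they improve the bounds of Vergara
and Zacher.
\end{abstract}

\maketitle

{\it Introduction.}--- A particle moving among traps spreads subdiffusively as long as the
trapping times follow a power law with index $\alpha<1$ \cite{MK}. Once a cutoff of this
law is felt, the spreading becomes normal. Such a change has been observed, for instance,
for magnetic bright points on the Sun \cite{Cad}. Stanislavsky, Weron and Weron \cite{SWW}
modeled it by running a diffusion on the inverse of an exponentially tempered
$\alpha$-stable process. They found the Fokker-Planck equation, the mean square
displacement (MSD) and the relaxation function. From the limiting cases of these formulas
they concluded that the model is intermediate between subdiffusion and normal diffusion.

Limiting cases do not show what happens during the crossover. The propagator might, for a
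while, be farther from a Gaussian than that of pure subdiffusion, and the answer might
depend on the form of the cutoff. Here we prove that no monotone cutoff produces such an
overshoot [Eqs.~(\ref{main1}) and (\ref{sandwich})]. For the exponential cutoff we prove
that the crossover is strictly monotone, at the level of the whole distribution
[Eq.~(\ref{main2})]. We then derive the consequences for the propagator
[Eq.~(\ref{ranges})] and find the best upper bound on the relaxation function in terms of
the MSD [Eq.~(\ref{main3})].

{\it Tempered processes and their inverses.}--- Let $U(\tau)$ be a subordinator without
drift or killing, whose L\'evy measure has infinite mass. Denote by $k(t)$ the mass of
$(t,\infty)$. With a tilde marking Laplace images,
\begin{equation}
\langle e^{-uU(\tau)}\rangle=e^{-\tau\psi(u)},\qquad \psi(u)=u\tilde k(u).
\end{equation}
The operational time is $S(t)=\inf\{\tau:U(\tau)>t\}$. If an independent parent process
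$X(\tau)$ has the Fokker-Planck operator $\hat L$, the probability density function
(p.d.f.) of $X[S(t)]$ obeys $\partial_t[k*(p-p_0)]=\hat Lp$. For this reason we call $k$
the memory kernel. Functions of time are set to zero on the negative half-line, and $*$ is
the convolution in time.

For $\tau>0$ the law of $U(\tau)$ has no atoms and has support $[0,\infty)$
\cite[Secs.~24, 27]{Sato}. Hence, for $t>0$,
\[
F(\tau,t)=\Pr\{S(t)>\tau\}=\Pr\{U(\tau)\le t\}
\]
is continuous and decreases strictly from $1$ to $0$ as $\tau$ grows. The mean
$m(t)=\langle S(t)\rangle$ is finite and has the image $1/[u\psi(u)]$. For a Brownian
parent process it is proportional to the MSD. The shape of the propagator is then
determined by
\[
V(t)=S(t)/m(t).
\]

Normal diffusion corresponds to $V=1$. Pure subdiffusion, marked by the subscript $\alpha$,
has $\psi(u)=u^\alpha$ and $k_\alpha(t)=t^{-\alpha}/\Gamma(1-\alpha)$. In this case $V(t)$
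has the law of the normalized Mittag-Leffler variable
$V_\alpha=\Gamma(1+\alpha)S_\alpha(1)$, for which
\begin{equation}
\langle e^{-zV_\alpha}\rangle=E_\alpha(-\Gamma(1+\alpha)z),\qquad
\langle V_\alpha^s\rangle=\frac{\Gamma(1+\alpha)^s\,\Gamma(1+s)}{\Gamma(1+\alpha s)},
\quad s>-1.\label{ML}
\end{equation}
Here $E_\alpha(z)=\sum_{j\ge0}z^j/\Gamma(1+\alpha j)$ is the Mittag-Leffler function.

We call $U$ tempered if its L\'evy density is
\begin{equation}
n(x)=\frac{\alpha\,q(x)}{\Gamma(1-\alpha)\,x^{1+\alpha}},\qquad
q\ge0\ \mbox{nonincreasing},\quad q(0+)=1.\label{temp}
\end{equation}
This covers a sharp cutoff in the spirit of Mantegna and Stanley \cite{MS}, the exponential
cutoff of Koponen \cite{Kop}, and all the completely monotone cutoffs of Rosi\'nski
\cite{Ros}. The model of Ref.~\cite{SWW} is $q(x)=e^{-\delta x}$, with
$\psi(u)=(u+\delta)^\alpha-\delta^\alpha$. Since
$k(t)/k_\alpha(t)=\alpha\int_1^\infty q(ty)y^{-1-\alpha}dy$, every tempered process has the
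following two properties:
\begin{itemize}
\item[(A)] $t^\alpha k(t)$ is nonincreasing;
\item[(B)] the L\'evy measure has a density $n$ with $xn(x)$ nonincreasing, that is, $U$ is
self-decomposable.
\end{itemize}

We use two standard ways of comparing fluctuations \cite{SS}. The convex order
$V_1\le_{\rm cx}V_2$ means that $\langle h(V_1)\rangle\le\langle h(V_2)\rangle$ for every
convex $h$ on $(0,\infty)$. For two operational times $S_1$ and $S_2$, let $\xi$ be the
increasing map for which $\xi(S_1)$ has the law of $S_2$. The star order $S_1\le_*S_2$
means that $\xi(\tau)/\tau$ is nondecreasing. In other words, each ratio of an upper to a
lower quantile is at most as large for $S_1$ as for $S_2$. It is well known that
\begin{equation}
S_1\le_*S_2\quad\Longrightarrow\quad
S_1/\langle S_1\rangle\le_{\rm cx}S_2/\langle S_2\rangle.\label{starcx}
\end{equation}
Indeed, put $a=S_1/\langle S_1\rangle$ and $b=\xi(S_1)/\langle S_2\rangle$. The ratio $b/a$
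is a continuous nondecreasing function of $a$. It equals $1$ at some $a_0>0$, because
$\langle b-a\rangle=0$. Thus $h(b)-h(a)\ge h'(a)(b-a)\ge h'(a_0)(b-a)$, where $h'$ is the
right derivative, and it remains to average. The resulting inequality is strict if
$\xi(\tau)/\tau$ is strictly increasing, $h$ is strictly convex and the averages are finite.

The model has been studied extensively since Ref.~\cite{SWW}. Gajda and Magdziarz \cite{GM}
gave its Langevin picture, and Sandev {\it et al.} \cite{San} calculated moments for
general memory kernels. Formulas and asymptotics for the p.d.f. of $S(t)$ were obtained in
Refs.~\cite{KV,AKMS,AST}, large deviations in Ref.~\cite{LMP}, and sharp estimates of
incremental moments in Ref.~\cite{BJK}. The results closest to ours compare $S(t)$ with an
exponential variable, which is the limit of $V_\alpha$ as $\alpha\to0$. By a theorem of
Esary, Marshall and Proschan \cite{EMP}, the passage time $S(t)$ precedes this variable in
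the star order. Shaked and Shanthikumar \cite{SS88} gave conditions under which it even has
an increasing failure rate. For the relaxation function
$\phi(\lambda,t)=\langle e^{-\lambda S(t)}\rangle$, Vergara and Zacher \cite{VZ} proved
\begin{equation}
\frac1{1+\lambda/k(t)}\le\phi(\lambda,t)\le\frac1{1+\lambda m(t)}\label{VZ}
\end{equation}
whenever $k*l=1$ for some locally integrable $l$. These bounds underlie the decay estimates
of Ref.~\cite{KSVZ}. For pure subdiffusion they become
\begin{equation}
\frac1{1+\Gamma(1-\alpha)z}\le E_\alpha(-z)\le\frac1{1+z/\Gamma(1+\alpha)},\qquad z\ge0,
\label{Simon}
\end{equation}
as conjectured by Mainardi \cite{Mai} and also proved by Simon \cite{Sim}. Simon further
showed that $V_\alpha$ decreases in the convex order as $\alpha$ runs over $[1/2,1)$. The
exponential law, however, is not a limit of the tempered model at fixed $\alpha$. To our
knowledge, neither the ordering of the tempered $V(t)$ with $V_\alpha$ nor its ordering in
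time has been established before.

{\it A property of self-decomposable laws.}--- Both orderings rest on one auxiliary result.
Let $Y$ be the value, at a fixed time, of a subordinator obeying (B). Assume that its
p.d.f. $f$ is continuous on the real line and positive on $(0,\infty)$. Let $\eta$ be a
real nonincreasing function on $(0,\infty)$ with $\eta k_\alpha$ integrable near zero, and
define
\begin{equation}
R_Y(t)=\frac{[f*(\eta k_\alpha)](t)}{[f*k_\alpha](t)}.\label{R}
\end{equation}
We show that $R_Y$ is nonincreasing.

Suppose first that $\eta$ decreases strictly. The function $R_Y$ is continuous, and
$R_Y(s)$ is a weighted average of $\eta$ over $(0,s)$. Therefore
$R_Y(s)<\eta(0+)=R_Y(0+)\le\infty$. It follows that the minimum of $R_Y$ over $(0,t]$ is
attained at some $s>0$. Assume that $s<t$, and put
\[
\theta=t/s,\qquad w(x)=[\eta(x)-R_Y(s)]\,k_\alpha(x).
\]
Then $f*w\ge0$ on $(-\infty,t]$, $[f*w](s)=0$, and $w(x)>\theta^\alpha w(\theta x)$ for all
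$x>0$.

By (B) we have $n(x)-\theta n(\theta x)\ge0$. Hence $Y$ has the law of $Y'/\theta+Z$, where
$Y'$ is a copy of $Y$ and $Z\ge0$ is independent of $Y'$. Since $\Pr\{Y<s\}>0$,
\begin{equation}
0=\langle w(s-Z-Y'/\theta)\rangle>\theta^\alpha\langle w(t-\theta Z-Y')\rangle
=\theta^\alpha\langle[f*w](t-\theta Z)\rangle\ge0.
\end{equation}
All these averages converge absolutely, because $f$ is locally bounded and $w$ is locally
integrable. The contradiction shows that the minimum is attained only at $t$. As $t$ is
arbitrary, $R_Y$ decreases strictly. For a general $\eta$ we apply this to
$\eta(x)-\varepsilon x$, which changes $R_Y(t)$ by at most $\varepsilon t$, and let
$\varepsilon\to0$.

Now let $Z\ge0$ be any variable independent of $Y$ with $\Pr\{Z<t\}>0$. Take
$w=[\eta-R_Y(t)]k_\alpha$. We have just shown that $f*w\ge0$ on $(0,t]$, so
$\langle[f*w](t-Z)\rangle\ge0$. This is the inequality
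\begin{equation}
R_{Y+Z}(t)\ge R_Y(t).\label{key}
\end{equation}
It is strict if $\eta$ decreases strictly and $Z>0$ almost surely. For a nondecreasing
$\eta$ it is reversed, as one sees by changing the sign of $\eta$.

Ratios of the form (\ref{R}) enter through the usual formula for the p.d.f. of a passage
time (cf.~\cite{MeS}). If $Y_0\ge0$ is independent of $U$, and $Y_0+U(\tau)$ has a p.d.f.
$f_\tau(x)$ that is jointly continuous for $\tau>0$ and real $x$, then
\begin{equation}
-\frac{\partial}{\partial\tau}\Pr\{Y_0+U(\tau)\le t\}=[f_\tau*k](t).\label{der}
\end{equation}
To verify this, integrate both sides over a compact interval of positive $\tau$. The two
results are continuous in $t$ and have the same Laplace image.

{\it Subordination with an arbitrary tempering.}--- Assume (A) and (B), and fix $t>0$. To
compare $S(t)$ with $S_\alpha(t)$, we take $U$ and $U_\alpha$ independent and run them for
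different operational times:
\[
Q(s,r)=\Pr\{U(s)+U_\alpha(r)\le t\},\qquad s,r\ge0.
\]
This function is continuous, decreases strictly in each argument, and tends to zero as
$r\to\infty$.

For $r>0$ the sum $Y=U(s)+U_\alpha(r)$ is self-decomposable. Its p.d.f. $f_{s,r}(x)$ is a
convolution with a stable p.d.f. It is therefore jointly continuous in $(s,r,x)$ and
positive for $x>0$. By Eq.~(\ref{der}), $Q$ is continuously differentiable for $s,r>0$,
with
\begin{equation}
\partial_rQ=-[f_{s,r}*k_\alpha](t)<0,\qquad
\partial_sQ=-[f_{s,r}*k](t)=R(s,r)\,\partial_rQ.
\end{equation}
Here $R(s,r)$ is the ratio (\ref{R}) with $\eta=k/k_\alpha$, which is nonincreasing by (A).
Enlarging $s$ and $r$ adds an independent term to $Y$. Thus Eq.~(\ref{key}) gives
$R(\theta s,\theta r)\ge R(s,r)$ for $\theta>1$.

Fix $\tau>0$ and consider the level curve $r(s)$, $0\le s\le\tau$, defined by
$Q(s,r(s))=Q(\tau,0)$. It is continuous, is positive for $s<\tau$, and ends at $r(\tau)=0$.
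It starts at $r(0)=\xi(\tau)$, where $\xi$ is the increasing map that carries $S(t)$ to
$S_\alpha(t)$. By the implicit function theorem, $r'(s)=-R(s,r(s))$ for $0<s<\tau$. Along
the dilated curve we get
\begin{equation}
\frac{d}{ds}\,Q(\theta s,\theta r(s))
=\theta\,[R(\theta s,\theta r(s))-R(s,r(s))]\;(\partial_rQ)(\theta s,\theta r(s))\le0.
\end{equation}
Comparing the two ends, we find
$Q(0,\xi(\theta\tau))=Q(\theta\tau,0)\le Q(0,\theta\xi(\tau))$. Hence
$\xi(\theta\tau)\ge\theta\xi(\tau)$, which is the star order.

This proves our first result. {\it Under (A) and (B), and in particular for every tempering
(\ref{temp}) with $0<\alpha<1$,}
\begin{equation}
S(t)\le_*S_\alpha(t)\qquad\mbox{\it for all }t>0.\label{main1}
\end{equation}
{\it By Eq.~(\ref{starcx}) and Jensen's inequality it follows that}
\begin{equation}
1\le_{\rm cx}V(t)\le_{\rm cx}V_\alpha\qquad\mbox{\it for all }t>0.\label{sandwich}
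\end{equation}

So, at equal mean operational time, every observable that is convex in $\tau$ lies between
its values for normal diffusion and for pure subdiffusion. For example, Eq.~(\ref{ML})
gives
\begin{equation}
1\le\frac{\langle S(t)^s\rangle}{m(t)^s}\le
\frac{\Gamma(1+\alpha)^s\,\Gamma(1+s)}{\Gamma(1+\alpha s)}
\qquad(s\ge1\ \mbox{or}\ -1<s\le0).\label{mom}
\end{equation}

If (B) holds and $t^\beta k(t)$ is nondecreasing for some $0<\beta<1$, the same proof with
the reversed inequality (\ref{key}) gives $S_\beta(t)\le_*S(t)$. A distributed-order kernel
$k=\int k_\gamma\,\mu(d\gamma)$, with $\mu$ a finite nonzero measure on
$[\alpha,\beta]\subset(0,1)$, meets both sets of assumptions. For it,
$V_\beta\le_{\rm cx}V(t)\le_{\rm cx}V_\alpha$ at all times.

{\it Subordination with the exponential tempering.}--- For $q(x)=e^{-\delta x}$,
$\delta>0$, we can also compare two instants of time. The p.d.f. of $U(\tau)$ is
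$f_\tau(x)=e^{\tau\delta^\alpha-\delta x}f^{(\alpha)}_\tau(x)$, where $f^{(\alpha)}_\tau$
is the p.d.f. of $U_\alpha(\tau)$. Moreover,
\[
xn(x)=\alpha e^{-\delta x}k_\alpha(x),\qquad k(x)=e^{-\delta x}\eta(x)k_\alpha(x),\qquad
\eta(x)=\alpha\int_1^\infty e^{-\delta x(y-1)}\frac{dy}{y^{1+\alpha}},
\]
and this $\eta$ decreases strictly. Differentiation of $e^{-\tau\psi(u)}$ in $u$ gives
$tf_\tau(t)=\tau[f_\tau*(xn)](t)$. Together with Eq.~(\ref{der}) this yields
\begin{align*}
t\,\partial_tF(\tau,t)&=\alpha\tau\,e^{\tau\delta^\alpha-\delta t}\,
[f^{(\alpha)}_\tau*k_\alpha](t),\\
-\partial_\tau F(\tau,t)&=e^{\tau\delta^\alpha-\delta t}\,
[f^{(\alpha)}_\tau*(\eta k_\alpha)](t).
\end{align*}
Both right-hand sides are positive and continuous. Let $\tau(t)$ be a quantile of $S(t)$,
so that $F(\tau(t),t)$ is a constant in $(0,1)$. Then
\begin{equation}
\frac{d\ln\tau(t)}{d\ln t}=\frac{\alpha}{R_{U_\alpha(\tau)}(t)}\bigg|_{\tau=\tau(t)}.
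\label{quant}
\end{equation}
By the strict form of Eq.~(\ref{key}), the denominator increases strictly with $\tau$. A
higher quantile therefore has a smaller logarithmic growth rate, and every ratio of an
upper to a lower quantile decreases strictly with $t$.

This proves our second result. {\it For the exponential tempering, with any $0<\alpha<1$
and $\delta>0$,}
\begin{equation}
S(t_2)\le_*S(t_1)\quad\mbox{\it and}\quad V(t_2)\le_{\rm cx}V(t_1)
\qquad\mbox{\it whenever }0<t_1<t_2.\label{main2}
\end{equation}
{\it For strictly convex $h$, the average $\langle h(V(t))\rangle$ decreases strictly
wherever it is finite.}

The two ends of this evolution are the familiar ones. The process $t^{-1}U(t^\alpha\tau)$
has the tempering $q(tx)$, so $t^{-\alpha}S(t)\to S_\alpha(1)$ in law as $t\to0$. By the
law of large numbers, $S(t)/t\to\delta^{1-\alpha}/\alpha$ as $t\to\infty$. Karamata's
Tauberian theorem, applied to $1/[u\psi(u)]$, gives $m(t)\sim t^\alpha/\Gamma(1+\alpha)$
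and $m(t)\sim\delta^{1-\alpha}t/\alpha$ in these two limits. Hence, in law,
\begin{equation}
V(t)\to V_\alpha\quad(t\to0),\qquad V(t)\to1\quad(t\to\infty).\label{lim}
\end{equation}
In particular, neither side of Eq.~(\ref{sandwich}) can be improved uniformly in time.

{\it Propagator of tempered subdiffusion.}--- Let the parent process be a one-dimensional
Brownian motion with $\langle X^2(\tau)\rangle=D\tau$. The MSD is $\sigma^2=Dm(t)$, and
$X[S(t)]/\sigma$ has the law of $\sqrt{V(t)}\,N$, with $N$ an independent standard Gaussian
variable. Let $p(x,t)$ be the propagator and $p_G(x,t)$ the centered Gaussian p.d.f. with
the same MSD. We compare them by means of the non-Gaussian parameter, the relative height
of the peak, and the relative entropy:
\begin{gather*}
{\cal K}(t)=\frac{\langle X^4[S(t)]\rangle}{3\sigma^4}-1=\langle V(t)^2\rangle-1,\qquad
{\cal P}(t)=\frac{p(0,t)}{p_G(0,t)}=\langle V(t)^{-1/2}\rangle,\\
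{\cal H}(t)=\int p(x,t)\ln\frac{p(x,t)}{p_G(x,t)}\,dx.
\end{gather*}
The first two are averages of strictly convex functions of $V(t)$.

For the third we use the argument that Eskenazis, Nayar and Tkocz \cite{ENT} applied to
Gaussian mixtures. Let $V_2\le_{\rm cx}V_1\le_{\rm cx}V_\alpha$, and let
\[
P_i(y)=\langle(2\pi V_i)^{-1/2}e^{-y^2/(2V_i)}\rangle,\qquad i=1,2.
\]
These p.d.f.s are bounded and have unit variance. By H\"older's inequality, $\ln P_2(y)$ is
a convex function of $y^2$, strictly so if $V_2$ is not constant. Therefore
$h(v)=\langle\ln P_2(\sqrt v\,N)\rangle$ has the same convexity. It is bounded above, and
it is bounded below by an affine function. We obtain
\begin{equation}
\int P_2\ln P_2=\langle h(V_2)\rangle\le\langle h(V_1)\rangle=\int P_1\ln P_2\le
\int P_1\ln P_1,
\end{equation}
where the last step is Gibbs' inequality. The relative entropy equals
$\int P\ln P+\frac12\ln(2\pi e)$, so it too respects the convex order.

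It remains to pass to the limits (\ref{lim}). By Eq.~(\ref{mom}), the average
$\langle V(t)^3+V(t)^{-2/3}\rangle$ is bounded in $t$. Hence $V^2$, $V^{-1/2}$ and $\ln V$
are uniformly integrable, and their averages converge. Convexity of the relative entropy
gives ${\cal H}(t)\le-\frac12\langle\ln V(t)\rangle$, which vanishes as $t\to\infty$. Let
${\cal H}_\alpha$ be the time-independent value of ${\cal H}$ for pure subdiffusion. As
$t\to0$, lower semicontinuity of the relative entropy and the bound
${\cal H}(t)\le{\cal H}_\alpha$ give ${\cal H}(t)\to{\cal H}_\alpha$.

We conclude that {\it for every tempering (\ref{temp}) and all $t>0$,}
\begin{equation}
0\le{\cal K}(t)\le\frac{2\Gamma(1+\alpha)^2}{\Gamma(1+2\alpha)}-1,\qquad
1\le{\cal P}(t)\le\frac{\sqrt{\pi/\Gamma(1+\alpha)}}{\Gamma(1-\alpha/2)},\qquad
0\le{\cal H}(t)\le{\cal H}_\alpha.\label{ranges}
\end{equation}
{\it For the exponential tempering, each of the three functions decreases strictly from its
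upper bound at $t\to0$ to its lower bound at $t\to\infty$.} The statement about ${\cal H}$
is an $H$-theorem for the crossover to normal diffusion.

{\it Bounds for tempered relaxation.}--- A mode of the parent process that decays as
$e^{-\lambda\tau}$, $\lambda>0$, relaxes in physical time as
$\phi(\lambda,t)=\langle e^{-\lambda S(t)}\rangle$. Taking $h(v)=e^{-\lambda m(t)v}$ in
Eq.~(\ref{sandwich}), we get
\begin{equation}
e^{-\lambda m(t)}\le\phi(\lambda,t)\le E_\alpha(-\Gamma(1+\alpha)\lambda m(t)).\label{DC}
\end{equation}
Thus, at equal MSD, tempered relaxation lies between the exponential law and the Cole-Cole
law. For the exponential tempering and fixed $z>0$, Eq.~(\ref{main2}) shows that
$\phi(z/m(t),t)$ decreases strictly from $E_\alpha(-\Gamma(1+\alpha)z)$ to $e^{-z}$.

We now show by a separate argument that Eq.~(\ref{DC}) needs only condition (A). The
argument also gives a second lower bound and the case of equality. Define $c(\lambda,t)>0$
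by
\begin{equation}
\phi(\lambda,t)=E_\alpha(-\lambda\,c(\lambda,t)\,t^\alpha).\label{c}
\end{equation}
The functions $G_\lambda(t)=1-\phi(\lambda,t)$ and $C_a(t)=1-E_\alpha(-at^\alpha)$ are the
distribution functions of $U(T/\lambda)$ and $U_\alpha(T/a)$, where $T$ is an independent
unit exponential variable. They are continuous, and their Laplace-Stieltjes transforms are
$\lambda/(\lambda+\psi(u))$ and $a/(a+u^\alpha)$. Consequently, for $0<\rho<1$,
\[
G_{\rho\lambda}=\sum_{j\ge1}\rho(1-\rho)^{j-1}G_\lambda^{\star j},
\]
where $\star$ is the convolution of distributions. The same identity for $C_a$ is the known
geometric stability of this law \cite{Pil}.

Suppose that $G_\lambda\le C_a$ on $[0,s]$. Then all their convolution powers are ordered
in the same way on $[0,s]$. Subtracting the two series and using only the terms $j=1,2$, we
find
\begin{equation}
C_{\rho a}(s)-G_{\rho\lambda}(s)\ge\rho\,[C_a-G_\lambda](s)
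+\rho(1-\rho)\int_0^s[C_a-G_\lambda](s-v)\,dC_a(v).\label{geo}
\end{equation}
Both terms on the right are nonnegative.

Condition (A) enters through scaling. For $\theta\ge1$ the subordinator
$\theta^{-1}U(\theta^\alpha\tau)$ has the L\'evy tail $\theta^\alpha k(\theta x)\le k(x)$.
It is therefore stochastically smaller than $U(\tau)$, as one sees by building the jumps of
both from one Poisson process through the inverse tails. This gives
\begin{equation}
G_{\theta^\alpha\lambda}(v)\le G_\lambda(\theta v),\qquad
\theta^\alpha m(v)\le m(\theta v).\label{scal}
\end{equation}
The second inequality follows from the first on dividing by $\lambda$ and letting
$\lambda\to0$.

Fix $\lambda$ and $t$. Let $a=\lambda\sup_{s\le t}c(\lambda,s)$, which is the smallest
number with $G_\lambda\le C_a$ on $[0,t]$. It is finite, because on this interval
$G_\lambda(s)\le\lambda m(s)\le\lambda m(t)(s/t)^\alpha$ and
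$G_\lambda(s)\le G_\lambda(t)<1$. For $0<s<t$ put $\theta=t/s$ and $\rho=\theta^{-\alpha}$.
By Eq.~(\ref{scal}),
\[
G_{\lambda/\rho}(v)\le G_\lambda(\theta v)\le C_a(\theta v)=C_{a/\rho}(v),
\qquad 0\le v\le s.
\]
We may thus apply Eq.~(\ref{geo}) to the pair $\lambda/\rho$, $a/\rho$, with the result
\[
C_a(s)-G_\lambda(s)\ge\rho\,[C_{a/\rho}(s)-G_{\lambda/\rho}(s)]
\ge(s/t)^\alpha\,[C_a(t)-G_\lambda(t)].
\]
Now $0\le\partial_aC_a(s)\le s^\alpha/\Gamma(1+\alpha)$. If the last bracket were positive,
we could lower $a$ slightly and keep $G_\lambda\le C_a$ on $[0,t]$, contrary to the choice
of $a$. So the bracket vanishes, and $c(\lambda,t)=\sup_{s\le t}c(\lambda,s)$. Hence $c$ is
nondecreasing in $t$. Equation~(\ref{geo}) at $s=t$ then gives
$c(\rho\lambda,t)\le c(\lambda,t)$ for every $0<\rho<1$, so $c$ is nondecreasing in
$\lambda$ as well.

Next we find the limits of $c$ in $\lambda$, which do not depend on (A). Expansion of
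Eq.~(\ref{c}) at $\lambda=0$ gives $c(0+,t)=\Gamma(1+\alpha)m(t)/t^\alpha$. As
$\lambda\to\infty$, the image $\lambda\psi/[u(\lambda+\psi)]$ of $\lambda\phi(\lambda,t)$
tends to $\tilde k(u)$. Since $\phi$ is monotone in $t$, it follows that
$\lambda\phi(\lambda,t)\to k(t)$ at the continuity points of $k$. Also,
$zE_\alpha(-z)\to1/\Gamma(1-\alpha)$ as $z\to\infty$. At these points, therefore,
\[
c(\infty,t)=\frac1{\Gamma(1-\alpha)\,t^\alpha k(t)}\in(0,\infty].
\]
In particular, monotonicity of $c$ in $t$ for all $\lambda$ forces (A). Both this statement
and the bound below extend to the jump points of $k$ by right continuity.

This proves our third result. {\it The function $c(\lambda,t)$ is nondecreasing in $t$ for
every $\lambda>0$ if and only if (A) holds. In that case it is also nondecreasing in
$\lambda$, and for all $\lambda,t>0$,}
\begin{equation}
E_\alpha\left(-\frac{\lambda}{\Gamma(1-\alpha)k(t)}\right)\le\phi(\lambda,t)\le
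E_\alpha(-\Gamma(1+\alpha)\lambda m(t)).\label{main3}
\end{equation}
By Eq.~(\ref{Simon}), both bounds improve on Eq.~(\ref{VZ}). For large $\lambda m(t)$ the
upper bound gains the factor $\sin(\pi\alpha)/(\pi\alpha)$, which vanishes as $\alpha\to1$.
Both bounds are equalities when $k$ is any multiple of $k_\alpha$. Under (A) they are thus
the best possible in terms of $\lambda/k(t)$ and $\lambda m(t)$, respectively.

Suppose now that the upper bound is attained at a single pair $(\lambda,t)$. Then
$c(\lambda/2,t)=c(\lambda,t)$. For $a=\lambda c(\lambda,t)$, $\rho=1/2$ and $s=t$, the left
side of Eq.~(\ref{geo}) is zero. Since $C_a$ has a positive density, $G_\lambda=C_a$ on
$[0,t]$. On this interval
\[
m(s)=\frac1\lambda\sum_{j\ge1}G_\lambda^{\star j}(s)
=\frac{a\,s^\alpha}{\lambda\,\Gamma(1+\alpha)}.
\]
The relation $\tilde k/\psi=1/u$ means that $\int_0^sk(s-v)\,dm(v)=1$ for almost all $s$.
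This is now Abel's equation, and it gives $k=(\lambda/a)k_\alpha$ on $(0,t)$. So {\it the
upper bound in Eq.~(\ref{main3}) is strict unless $k$ is proportional to $k_\alpha$ on
$(0,t)$.}

This also shows that the monotonicity (\ref{main2}) cannot extend to all temperings
(\ref{temp}). Take $q(x)=(1+e^{-x})/2$. The function $q(tx)$ tends to a positive constant
both as $t\to0$ and as $t\to\infty$. The scaling argument that led to Eq.~(\ref{lim}) then
gives $V(t)\to V_\alpha$ at both ends. Yet
$\langle e^{-V(t)}\rangle<\langle e^{-V_\alpha}\rangle$ for every $t>0$, so this average is
not monotone.

{\it Conclusions.}--- We have shown that tempered subdiffusion lies between pure
subdiffusion and normal diffusion at every finite time. This holds for all observables that
are convex in the operational time, for all $0<\alpha<1$, and for every monotone cutoff.
With the exponential cutoff of Ref.~\cite{SWW} the passage from one regime to the other is
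strictly monotone, and the propagator obeys an $H$-theorem. For the relaxation function,
the Mittag-Leffler bounds require only that $t^\alpha k(t)$ be nonincreasing. Whether this
condition alone implies the star ordering (\ref{main1}) is left open. The bounds
(\ref{ranges}) and (\ref{DC}) involve neither the form nor the scale of the cutoff. A
measured violation of any of them would exclude all tempered models (\ref{temp}) with the
given $\alpha$ and parent process.

\end{document}
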